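\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\LL{{\mathbb L}}

\begin{document}

\title{Eta-Einstein Sasakian Geometry on Sphere Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second Stiefel--Whitney class of a Sasakian $\eta$-Einstein manifold is
the reduction of an integral torsion class. We prove that this is the only
obstruction for odd-dimensional sphere bundles of stably algebraic vector
bundles over an arbitrary projective manifold $B$, once the fibre has
dimension at least $\max(\dim_\R B+3,7)$. In particular, if $B$ is spin, then
$B\times S^q$ carries infinitely many negative $\eta$-Einstein structures and
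Lorentzian Sasakian-Einstein metrics for every odd $q$ in this range. The
method also gives such structures on $S^6\times S^q$ for $q=9,11,13,15$, and
Sasakian-Einstein metrics on $S^6\times S^{11}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the existence problem for $\eta$-Einstein metrics. A
Sasakian manifold $(M^{2n+1},\xi,\eta,\Phi,g)$ is $\eta$-Einstein when
${\rm Ric}_g=\lambda g+\nu\,\eta\otimes\eta$ with $\lambda,\nu$ constant, that
is, when its transverse geometry is K\"ahler-Einstein. It is positive, null or
negative according to the sign of the transverse Einstein constant. A positive
structure rescales to a Sasakian-Einstein metric and a negative one to a
Lorentzian Sasakian-Einstein metric. Boyer, Galicki and Matzeu \cite{BGM}
studied which manifolds carry these structures. They observed that the first
Chern class of the contact bundle must be torsion, and therefore
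\begin{equation}\label{spin}
w_2(M)\ \text{is the reduction of a torsion class in}\ H^2(M,\Z).
\end{equation}
If $H_1(M,\Z)$ has no $2$-torsion, this says that $M$ is spin.

The examples of \cite{BGM} are mostly links of hypersurface singularities, and
so are highly connected. Much of the later work on prescribed manifolds stays
in that class, with spheres in \cite{BGK,LST} and simply connected
$5$-manifolds in \cite{Kol,Gom,Cua,MST}. Sphere bundles over projective
manifolds form a natural class with much richer topology. Sasakian structures
on them have been built by the join and the fibre join \cite{BGO,Yam,BTF}.
These constructions are $\eta$-Einstein only over special bases. A join needs a
base with definite or vanishing first Chern class. In a fibre join the fibres
are weighted spheres, so only the positive type can occur.

We remove all restrictions on the base. Call a real vector bundle over a
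projective manifold \emph{stably algebraic} if its stable class underlies a
difference $V_1-V_2$ of holomorphic vector bundles.

\begin{thm}\label{main}
Let $B$ be a connected projective manifold of complex dimension $d\ge1$, and let
$q\ge\max(2d+3,7)$ be odd. Let $M$ be the sphere bundle of a stably algebraic
real vector bundle $\rho$ of rank $q+1$ over $B$. Then $M$ admits a Sasakian
$\eta$-Einstein structure if and only if \eqref{spin} holds. In that case it
admits infinitely many negative ones, whose Lorentzian Sasakian-Einstein
metrics have unbounded volume.
\end{thm}

The theorem concerns the given smooth manifold, and nothing is assumed about
the fundamental group or the Kodaira dimension of $B$. It applies to
$B\times S^q$ for every spin $B$, for instance to $T^4\times S^7$,
$K3\times S^7$ and $\C\PP^3\times S^9$. Over flag manifolds and toric manifolds
it decides the question for all linear sphere bundles in this range
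(Corollary \ref{cell}).

The method also reaches one base that is not projective. To our knowledge, the
only products of two spheres previously known to be Sasakian are
$S^2\times S^{2b+1}$ and $S^{2a}\times S^{2a+1}$.

\begin{thm}\label{six}
For $q=9,11,13,15$ the product $S^6\times S^q$ admits a positive Sasakian
structure and infinitely many negative Sasakian $\eta$-Einstein structures.
Moreover, $S^6\times S^{11}$ admits more than $10^{11}$ pairwise non-isometric
Sasakian-Einstein metrics, and $S^6\times S^9$ and $S^6\times S^{13}$ are
homeomorphic to Sasakian-Einstein manifolds.
\end{thm}

To prove Theorem \ref{main} we replace the linear fibres by branched covers
with pairwise coprime orders, a device which goes back to Brieskorn and Hamm
\cite{Bri,Ham} and is central in \cite{BGK,Kol}. Two difficulties arise. The
first is to make the orbifold canonical class proportional to the polarization
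while keeping the prescribed stable tangent bundle. We achieve this because $N$
branch divisors supply a first Chern class of size $N$, whereas their effect on
the real tangent bundle can be undone at a cost of size $\sqrt N$. The second
is that the resulting map to $B$ has singular fibres in general, so the total
space must be identified by surgery over $\Z[\pi_1B]$.

We do not know whether the bound on $q$ is optimal, or which of the manifolds
in Theorem \ref{main} carry positive $\eta$-Einstein structures. Our results
also leave open whether a homotopy sphere that bounds no parallelizable
manifold can be Sasakian.

Section 2 sets up the branched covers, and Section 3 gives the surgery results
used to recognize them. Section 4 constructs the vector bundle for which the
transverse Calabi problem can be solved. Theorems \ref{main} and \ref{six} are
proved in Sections 5 and 6.

\section{Sasakian Structures on Branched Covers}

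Let $X$ be a projective manifold of dimension $n\ge3$, let $L$ be an ample line
bundle, and let $M_0$ be the unit circle bundle of $L^{-1}$. Take finitely many
pairwise coprime positive integers $m_j$, line bundles $R_j$, and sections
$\lambda_j$ of $L\otimes R_j^{m_j}$. We assume that the zero divisors $D_j$ are
smooth and ample and have simple normal crossings. Viewing $\lambda_j$ as a map
$M_0\to R_j^{m_j}$, put
\begin{equation}\label{cover}
M=\{(v,z):\ v\in M_0,\ z_j\in R_j,\ z_j^{m_j}=\lambda_j(v)\ \text{for all }j\}.
\end{equation}
This is a smooth closed $(2n+1)$-manifold. With $m=\prod m_j$, the circle acts
effectively on it by $t\cdot(v,z_j)=(t^mv,t^{m/m_j}z_j)$. The quotient is the
orbifold $X$ with multiplicity $m_j$ along $D_j$. Its canonical class is
$$K^{orb}=K_X+\sum_j(1-1/m_j)D_j,$$
and the Euler class of $M$ is $-c_1(L)/m$. Hence $M$ is a quasi-regular
Sasakian manifold.

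\begin{prop}\label{calabi}
Suppose that $K^{orb}=\kappa\,c_1(L)$ in $H^2(X,\R)$. If $\kappa>0$, then $M$
has a negative $\eta$-Einstein structure and a Lorentzian Sasakian-Einstein
metric. If $\kappa<0$, then $M$ is positive, and it is Sasakian-Einstein
provided the orbifold is K\"ahler-Einstein. In both cases the Einstein metric
has volume $c_n\,m\,|\kappa|^{n+1}L^n$, where $c_n>0$ depends only on $n$.
\end{prop}

\begin{proof}
For $\kappa>0$ the orifbold Aubin--Yau theorem gives a K\"ahler-Einstein metric
in a multiple of $c_1(L)$. For either sign such a metric lifts to $M$ and
rescales as in \cite[Sections 4 and 5]{BGM}. In the Einstein normalization the
volume of the base is proportional to $|\kappa|^nL^n$, and the length of a
generic orbit to $m|\kappa|$.
\end{proof}

The topology of $M$ is governed by the next two lemmas. Write $M(m_j)$ for the
cover defined by the $j$th equation alone, and $K_j=\{z_j=0\}\subset M$.

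\begin{lem}\label{transfer}
If the prime $p$ divides no $m_i$ with $i\ne j$, then $M\to M(m_j)$ is an
isomorphism on $\F_p$-homology.
\end{lem}

\begin{proof}
The map is the quotient by the subgroup of order $m/m_j$ of the circle. This
subgroup acts trivially on homology and has order prime to $p$, so the claim
follows by transfer.
\end{proof}

Every prime satisfies this hypothesis for some $j$. The proof uses only the
circle action, so it applies also to smooth $\lambda_j$ that are homogeneous of
degree one.

\begin{lem}\label{lef}
The pair $(M,K_j)$ is $(n-1)$-connected, and $\pi_1(M)\cong\pi_1(M_0)$. If
$R_j$ is trivial, then $\arg z_j$ is an open book with binding $K_j$. Its page
$F$ has the homotopy type of an $n$-complex and $(M,F)$ is $n$-connected.
\end{lem}

\begin{proof}
Choose Hermitian metrics so that $L\otimes R_j^{m_j}$ has positive curvature.
Then $-\log|z_j|^2$ is strictly plurisubharmonic transversally to the orbits.
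By Morse theory, $M$ is obtained from $K_j$ by attaching cells of dimension at
least $n$. The manifold $K_j$ does not change when $m_j$ is replaced by $1$, so
the assertion on $\pi_1$ follows by removing the covers one at a time.

If $R_j$ is trivial, the circle action permutes the level sets of $\arg z_j$
transitively, and the same function is a strictly plurisubharmonic exhaustion
of the open page. Thus $F$ has handles of index at most $n$. It follows that
$M$ is obtained from $F\times I$ by attaching handles of index at least $n+1$.
\end{proof}

\section{Fillings and Surgery Obstructions}

In this section $B$ is a closed connected oriented manifold of real dimension
$b<n$, and $\rho$ is an oriented vector bundle over $B$ of rank $q+1$, where
$b+q=2n+1$. Thus $q\ge n+2$. We use surgery theory as in \cite{Wal,Ran}.

\begin{defn}
A map $\pi:M^{2n+1}\to B$ with mapping cylinder $C$ is \emph{spherical} if
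$(C,M)$ is a simple Poincar\'e pair. A \emph{$\rho$-filling} of $\pi$ is a
compact manifold $W$ with $\partial W=M$, an extension $f:W\to B$ of $\pi$, and
a stable isomorphism $TW\cong f^*(TB\oplus\rho)$.
\end{defn}

A filling of a spherical map gives a degree one normal map $(W,M)\to(C,M)$
which is the identity on $M$. Let
$\theta(W)\in L^s_{2n+2}(\Z[\pi_1B])$ be its surgery obstruction. If $B$ is
simply connected, $\theta(W)$ is one eighth of the signature $\sigma(W)$ for
$n$ odd, and an Arf invariant for $n$ even. Let
$$A:H_{2n+2}(B;\LL)\longrightarrow L^s_{2n+2}(\Z[\pi_1B])$$
be the assembly map of the $1$-connective quadratic $L$-spectrum, and put
$$\beta=\prod_{i\le 2n+1}|\pi_i({\rm Top}/O)|.$$

\begin{prop}\label{recog}
Let $\pi$ be spherical and an isomorphism on $\pi_1$, and let $W$ be a
$\rho$-filling. If $\theta(W)\in\beta\cdot{\rm im}\,A$, then $M$ is
diffeomorphic to the sphere bundle $S(\rho)$. If $B$ is simply connected, then
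in any case $M\cong S(\rho)\#\Sigma$ for some $\Sigma\in bP_{2n+2}$.
\end{prop}

\begin{proof}
The space $C/M$ is $q$-connected and has dimension $2n+2\le2q-2$, so it is a
double suspension. The group $[C/M,G/O]$ acts on normal maps relative to the
boundary. It changes $\theta$ by the homomorphism
$$[C/M,G/O]\to[C/M,G/{\rm Top}]\cong H_{2n+2}(B;\LL)
\xrightarrow{\ A\ }L^s_{2n+2}(\Z[\pi_1B]),$$
where the isomorphism is Poincar\'e duality. The cokernel of the first arrow
embeds in $[C/M,B({\rm Top}/O)]$, which is killed by $\beta$. We can therefore
arrange that $\theta=0$. This does not change $\rho$, because $C\to C/M$ is
null-homotopic.

After surgery, $f:W\to B$ is a simple homotopy equivalence. By general position
a homotopy inverse can be taken to be an embedding. Its normal bundle is stably
$\rho$ and has rank greater than $b$, so it is $\rho$. The complement of a
tubular neighbourhood is an $s$-cobordism from $S(\rho)$ to $M$.

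For the last assertion, first cancel $\theta$ by a boundary connected sum with
a parallelizable plumbing.
\end{proof}

Fillings of \eqref{cover} are obtained as follows. Suppose that
$M_0=\partial W_0$ and that the $R_j$ extend over $W_0$. Extend the $\lambda_j$
to smooth sections $g_j$ such that every subcollection is transverse to zero.
Then
\begin{equation}\label{fill}
W=\{(w,z):\ z_j^{m_j}=g_j(w)\}\quad\text{has}\quad
TW=TW_0+\sum_j(R_j-R_j^{m_j})
\end{equation}
stably, and $\partial W=M$. The next lemma is a form of Neumann's periodicity
of signatures \cite{Neu}.

\begin{lem}\label{sign}
Let $n$ be odd and let all $R_j$ be trivial. Let $W'$ be defined by all the
equations in \eqref{fill} except the $j$th, and put $m'=m/m_j$. If
$m_j=1+tm'$, then $\sigma(W)\equiv\sigma(W')\pmod t$.
\end{lem}

\begin{proof}
The map $W\to W'$ is a cyclic cover branched along $Z=\{g_j=0\}$. Let $W^\circ$
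be the exterior of $Z$ in $W'$. For $|\omega|=1$, let $\C_\omega$ be the
pull-back by $\arg g_j$ of the flat line bundle on the circle with holonomy
$\omega$. Splitting homology into eigenspaces of the deck group gives
$$\sigma(W)=\sigma(W')+\sum_{\omega^{m_j}=1,\ \omega\ne1}
\sigma(W^\circ;\C_\omega).$$
The boundary of $W^\circ$ is the union of $Z\times S^1$ and a mapping torus.
The monodromy of the latter comes from the circle action and has order dividing
$m'$. So $\partial W^\circ$ is $\C_\omega$-acyclic whenever $\omega^{m'}\ne1$.

On each of the $m'$ arcs between consecutive $m'$th roots of unity, the twisted
chain complexes therefore form a continuous family of Hermitian Poincar\'e
complexes, and their signature is constant. Each arc contains exactly $t$ of
the $\omega$ in the sum.
\end{proof}

When $n$ is even, a double cover kills the obstruction.

\begin{lem}\label{arf}
Let $n\ge4$ be even, let $B$ be simply connected, and let $M'\to B$ be an
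$(n+1)$-connected spherical map with a filling $W'$. Let $\lambda:M'\to\C$
define an open book with binding $K$ and page $F$ as in Lemma \ref{lef}, and
suppose that $H_{n-1}(K)=H_n(K)=0$. Let $W=\{z^2=g\}$ for a generic extension
$g$ of $\lambda$ to $W'$. If $\partial W\to B$ is spherical, then
$\theta(W)=0$.
\end{lem}

\begin{proof}
Changing $g$, or doing surgery in the interior of $W'$, changes $W$ by a normal
bordism. So we may assume that $W'\to B$ is $(n+1)$-connected and that
$\{g=0\}$ is the page pushed into the interior. Then $W$ consists of two copies
of $W'$ glued along $F\times I$. The map $W\to B$ is $(n+1)$-connected, and
there is an exact sequence
$$0\to H_{n+1}(W')^{2}\to H_{n+1}(W)\to H_n(F)\to0 .$$
The left term is the orthogonal sum of two copies of one nonsingular form, so
its Arf invariant vanishes. Its orthogonal complement maps isomorphically onto
$H_n(F)$.

Since $H_n(M')=H_{n+1}(M')=0$, we have $H_n(F)\cong\pi_{n+1}(M',F)$. So each
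$x\in H_n(F)$ is represented by a sphere embedded in $F$ and null-homotopic in
$M'$. Such a sphere is unknotted and lies in a ball of $M'$. The two copies of
a disc that it bounds near this ball represent the lift $\hat x$ of $x$ to the
orthogonal complement.

The quadratic form can thus be evaluated on $\hat x$ as for a knot in
$S^{2n+1}$. There the double cover of the ball is a Seifert surface in
$S^{2n+3}$ with the same Seifert form $V$ up to sign \cite{KN}, and its
quadratic form is $V(x,x)\bmod2$ by \cite{Lev}. As $n$ is even,
$x\cdot x=\pm2V(x,x)$. The form on the complement is therefore
$x\mapsto\frac12\,x\cdot x\bmod2$.

The even lattice $H_n(F)$ is unimodular by the hypothesis on $K$. Over the
$2$-adic integers it is a sum of hyperbolic planes and copies of $A_2$. Its
determinant is $\pm1$, so the number of copies of $A_2$ is even. Hence this Arf
invariant vanishes too.
\end{proof}

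\section{Vector Bundles and the Calabi Problem}

From now until the end of Section 5, $B$ and $\rho$ are as in Theorem
\ref{main} and \eqref{spin} holds. Write $q=2r-1$ and $n=d+r-1$, so that
$r\ge\max(d+2,4)$ and $2d<n$. We begin with an elementary estimate.

\begin{lem}\label{waring}
There is a constant $c=c(d)$ with the following property. Let $T\ge2$ be an
integer, and let $x=\sum_{k=1}^da_ky^k\in\Z[y]/(y^{d+1})$ satisfy
$|a_k|\le T^k$. Then $x$ is a sum of at most $c$ terms $\pm(1+y)^s$ with
$0\le s\le cT$.
\end{lem}

\begin{proof}
Let $a_l$ be the first nonzero coefficient. Expanding in base $T$, write
$|a_l|$ as a sum of $l$ products $t_1\cdots t_l$ with $0\le t_i\le T$. The
polynomial $\prod_i((1+y)^{t_i}-1)$ begins with $t_1\cdots t_l\,y^l$, and its
coefficient of $y^k$ is at most $(lT)^k$. It is a sum of $2^l$ terms
$\pm(1+y)^s$ with $0\le s\le lT$.

Subtracting these $l$ polynomials, with the sign of $a_l$, removes the term in
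$y^l$. The remainder satisfies the hypothesis with $(l^2+1)T$ in place of $T$.
We finish in at most $d$ steps.
\end{proof}

\begin{prop}\label{bundle}
Fix a very ample line bundle $H_0$ on $B$. There are integers $N>2r$ and $t_0$
with the following property. Let $H=H_0^t$ with $t\ge t_0$ even, let
$m_1,\dots,m_N\ge2$ be integers, and put $P=m_1\cdots m_N$. Then there is a
holomorphic vector bundle $E$ of rank $r$ on $B$ such that
\begin{enumerate}
\item[(a)] $E\otimes H^{-P-1}$ is globally generated;
\item[(b)] the real bundle underlying $E-\sum_j(H^P-H^{P/m_j})$ is stably
$\rho$;
\item[(c)] $K_B+c_1(E)=\sum_j(P-P/m_j)\,c_1(H)$ in $H^2(B,\R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho$ underlie $V_1-V_2$, and add trivial summands so that this difference
has rank $r$. Put $u=2^{d+1}-1$ and $\gamma=K_B+u\,c_1(V_1\oplus V_2)$. The
projection $S(\rho)\to B$ is an isomorphism on $H^2$, and $\gamma$ reduces to
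$w_2(B)+w_2(\rho)$. By \eqref{spin} and the Lefschetz $(1,1)$-theorem, there is
a holomorphic line bundle $Q_0$ with $\gamma=2c_1(Q_0)$ modulo torsion. Choose
$t_0\ge1$ so that $V_i\otimes H$ and $Q_0^{-1}\otimes H$ are globally generated
for $t\ge t_0$. We will choose $N$ at the end.

Pick signs $\epsilon_j$ successively so that
$|\sum_j\epsilon_j(P-P/m_j)|\le P$. In topological $K$-theory, put
$$x=\sum_j\bigl(H^{\epsilon_jP}-H^{\epsilon_jP/m_j}\bigr).$$
A complex bundle and its dual have the same underlying real bundle, so the
signs do not affect the real class of $x$. Expand $x=\sum a_ky^k$ in $y=H-1$,
noting that $y^{d+1}=0$. Then $|a_1|\le P$, and $|a_k|\le2NP^k$ for $k\ge2$. So
Lemma \ref{waring} applies with
$$T=\lceil\sqrt{2N}\,\rceil\,P .$$

Write $x$ as in that lemma, and multiply $V_1-V_2+x$ by the identity
$$1=\sum_{i=1}^{d+1}(-1)^{i-1}\binom{d+1}{i}H^{iT}.$$
We obtain $V_1-V_2+x=G_+-G_-$. Here $G_+\oplus G_-$ is a direct sum of $u$
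twists of $V_1$, $u$ twists of $V_2$, and at most $uc$ twists of the trivial
line bundle. Every twist is by some $H^s$ with $T\le s\le(c+d+1)T$. Thus
$$c_1(G_+)+c_1(G_-)=u\,c_1(V_1\oplus V_2)+a\,c_1(H),\qquad 0\le a\le c'T,$$
where $c'$ depends only on $d$ and the ranks of the $V_i$.

Put $e=\sum_j(P-P/m_j)\ge NP/2$. Choose $N>2r$ so large that
$N/2-c'\lceil\sqrt{2N}\,\rceil\ge6$. This choice does not involve $t$ or the
$m_j$, and it gives $e-a\ge2P+4$. Define
$$Q=H_0^{t(e-a)/2}\otimes Q_0^{-1}.$$
The bundles $Q$ and $G_\pm$ are globally generated, even after twisting by
$H^{-P-1}$. Hence a general homomorphism
$$G_-^*\oplus Q^{-1}\longrightarrow G_+\oplus Q$$
drops rank only in codimension $r+1>d$, that is, nowhere. Its cokernel $E$ is a
vector bundle of rank $r$ satisfying (a). The real class of $E$ is that of
$G_+-G_-$, which gives (b). Finally,
$$c_1(E)=c_1(G_+)+c_1(G_-)+2c_1(Q)=e\,c_1(H)-K_B$$
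modulo torsion, which is (c).
\end{proof}

\section{$\eta$-Einstein Structures on Sphere Bundles}

Let $N$ be as in Proposition \ref{bundle}, and let $\beta$ be the constant of
Section 3 for $n=d+r-1$. Fix $t\ge t_0$ divisible by $2\,d!\,\beta$. Choose
integers greater than $1$ with
\begin{equation}\label{orders}
m_0=2,\qquad m_j\equiv1\pmod{8\beta\,m_0\cdots m_{j-1}}\quad(1\le j\le N).
\end{equation}
They are pairwise coprime. As before, $P=m_1\cdots m_N$.

We will compute the surgery obstruction by varying the base, so we first make
the construction in the smooth category. Let $Y$ be a compact oriented manifold
of real dimension at most $2d+1$, with a complex vector bundle $E'$ of rank $r$
and a complex line bundle $H$. Put
$$E=E'\otimes H^P,\qquad R_0=\C,\qquad R_j=H^{-P/m_j}\quad(j\ge1).$$
Let $M_0$ and $W_0$ be the sphere and disc bundles of $E^*$. Take a section
$\lambda_0$ of $E$ and sections $\lambda_1,\dots,\lambda_N$ of $E'$, and regard
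them as fibrewise linear maps $E^*\to R_j^{m_j}$. We require that each section
be nowhere zero, and that every subcollection be transverse to zero on $M_0$.
Generic smooth sections have these properties, also when they are prescribed on
$\partial Y$. Then \eqref{cover} and \eqref{fill} define manifolds $M(Y)$ and
$W(Y)$ over $Y$, and stably
\begin{equation}\label{tangent}
TW(Y)=TY+E^*+\sum_{j\ge1}\bigl(H^{-P/m_j}-H^{-P}\bigr).
\end{equation}

\begin{lem}\label{bordism}
For closed $Y$ the map $M(Y)\to Y$ is spherical, and it is an isomorphism on
homology in degrees below $q$. For $i\le d$, the obstructions $\theta(W(Y))$
define a homomorphism
$$\Omega^{SO}_{2i}\bigl(B\times BU(r)\times BU(1)\bigr)\longrightarrow
L^s_{2i+2r}(\Z[\pi_1B]).$$
The same holds with a point in place of $B$.
\end{lem}

\begin{proof}
Since $\lambda_j$ is nowhere zero, the single cover $M(m_j)$ is the sphere
bundle of $\ker\lambda_j\oplus R_j$. Lemma \ref{transfer} then gives the
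assertion on homology.

Triangulate $Y$ transversally to the map $M(Y)\to Y$, and apply Lemma
\ref{transfer} over each simplex. The preimage of each simplex has the integral
homology of $S^q$, and the inclusions of the preimages of its faces are
homology isomorphisms. So the mapping cylinder is assembled from homology
discs, one over each simplex. Its duality map is an equivalence on each graded
piece of the resulting filtration. These pieces are induced from complexes over
$\Z$, so the Whitehead torsion vanishes. Thus the map is spherical.

The same argument applies to a bordism $Y$. There $W(Y)$ is a normal bordism
over a simple Poincar\'e bordism, and the normal map is the identity on the side
boundary $M(Y)$. Hence the obstructions at the two ends agree.
\end{proof}

\begin{lem}\label{test}
Let $Y$ be a product of projective spaces of complex dimension $i\le d$. Let
$E'$ be a sum of very ample line bundles, and let $H=J^t$ with $J$ very ample.
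Then $\theta(W(Y))\in\beta\,L_{2i+2r}(\Z)$.
\end{lem}

\begin{proof}
Put $n'=i+r-1$, and suppose first that $n'$ is odd. By Lemma \ref{bordism},
$\theta=\sigma/8$ is a rational combination of characteristic numbers of
$(Y,E',H)$. For $H=J^s$ it is therefore an integer-valued polynomial in $s$ of
degree at most $d$. Since $d!\,\beta$ divides $t$, its values at $s=t$ and at
$s=0$ agree modulo $\beta$.

For $s=0$ all $R_j$ are trivial. The filling $\{z_0^2=\lambda_0(v)\}$ of the
first cover retracts onto $Y$, so it has signature zero. Add the other covers
in order. Lemma \ref{sign} and \eqref{orders} give
$\sigma\equiv0\pmod{8\beta}$.

Now let $n'$ be even. Then $r\ge i+3$ and $n'\ge4$. Choose general holomorphic
$\lambda_j$. We are then in the setting of Section 2, with $X$ the bundle of
lines in $E^*$. Let $M'$ be the cover defined by $\lambda_1,\dots,\lambda_N$.
By Lemma \ref{lef} and the proof of Lemma \ref{bordism}, the map $M'\to Y$ is
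spherical and $q$-connected.

The function $\lambda_0$ defines an open book on $M'$. Its binding $K$ arises
by the same construction from the bundle $\ker\lambda_0$. This bundle has rank
$r-1>i$, so the restrictions of the $\lambda_j$ to it are nowhere zero. By
Lemma \ref{transfer}, $H_k(K)\cong H_k(Y)$ for $k<2r-3$. Since
$2i<n'-1$ and $n'<2r-3$, we get $H_{n'-1}(K)=H_{n'}(K)=0$. Lemma \ref{arf} now
gives $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{spin} is necessary by \cite[Section 4]{BGM}. Assume that it
holds. Take $H=H_0^t$ and the bundle $E$ of Proposition \ref{bundle}, and put
$E'=E\otimes H^{-P}$. Let $X$ be the bundle of lines in $E^*$, and let
$L=\mathcal O_X(1)$.

By (a), both $L$ and $L\otimes H^{-P}$ are ample and globally generated.
General holomorphic sections $\lambda_0,\dots,\lambda_N$ are nowhere zero on
$B$ because $r>d$. By Bertini's theorem their divisors on $X$ have simple
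normal crossings. So $M(B)$ is one of the Sasakian manifolds of Section 2.

\emph{The metric.} We have $K_X=-r\,c_1(L)+K_B+c_1(E)$. By (c),
$$K^{orb}=K_X+\tfrac12c_1(L)+\sum_{j\ge1}\Bigl(1-\frac1{m_j}\Bigr)
\bigl(c_1(L)-P\,c_1(H)\bigr)=\kappa\,c_1(L),$$
where $\kappa=\frac12+\sum_{j\ge1}(1-1/m_j)-r\ge1$. Proposition \ref{calabi}
gives a negative $\eta$-Einstein structure on $M(B)$. The Lorentzian Einstein
metric has volume at least $c_nP$, and \eqref{orders} allows $P$ to be
arbitrarily large.

\emph{The manifold.} The map $M(B)\to B$ is spherical by Lemma \ref{bordism},
and it is an isomorphism on $\pi_1$ by Lemma \ref{lef}. By \eqref{tangent} and
(b), $W(B)$ is a $\rho$-filling. It remains to compute its obstruction.

The integral homology of $\mathcal U=BU(r)\times BU(1)$ is spanned by classes
of triples $(Y,E',J)$, where $Y$ is a product of projective spaces and $E'$ is
a sum of line bundles. For fixed $Y$, such a class is a polynomial function of
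the multidegrees of the line bundles. So the triples with all multidegrees
positive already span. Since $\mathcal U$ has only even-dimensional cells,
these triples generate the free $MU_*$-module $MU_*(\mathcal U)$, and
$$MU_*(B\times\mathcal U)=MU_*(B)\otimes_{MU_*}MU_*(\mathcal U).$$

Hence the map $({\rm id},E',H_0):B\to B\times\mathcal U$ is bordant to a
disjoint union of products $Z_k\times Y_k$. Here each $Z_k$ is a closed
manifold mapping to $B$, and each $Y_k$ is a triple as in Lemma \ref{test}.
Raise the line bundle to the power $t$ throughout this bordism. Lemma
\ref{bordism} and the product formula for surgery obstructions give
$$\theta(W(B))=\sum_kA\bigl([Z_k]_{\LL}\otimes\theta(W(Y_k))\bigr),$$
where $[Z_k]_\LL$ is the fundamental class in symmetric $L$-homology, pushed
forward to $B$. By Lemma \ref{test} this sum lies in $\beta\cdot{\rm im}\,A$.
Proposition \ref{recog} shows that $M(B)$ is diffeomorphic to $S(\rho)$.
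\end{proof}

\begin{cor}\label{cell}
Let $B$ be a projective manifold of dimension $d\ge1$ with an algebraic cell
decomposition, and let $q\ge\max(2d+3,7)$ be odd. A linear $S^q$-bundle over
$B$ admits a Sasakian $\eta$-Einstein structure if and only if its total space
is spin and almost contact.
\end{cor}

\begin{proof}
The total space is simply connected, so both conditions are necessary.
Conversely, the bundle $S(\rho)$ has a section. Restricting an almost contact
structure to it shows that $\rho$ is stably complex. Every class in the complex
$K$-theory of $B$ is algebraic, so Theorem \ref{main} applies.
\end{proof}

\section{$\eta$-Einstein Metrics on Products of Spheres}

Let $X_0=SO(10)/U(5)\subset\PP^{15}$ be the spinor tenfold. It has degree $12$
and index $8$, its Picard group is generated by $L=\mathcal O(1)$, and its dual
variety has codimension $5$ \cite{Ein,Kuz}. Let $X_k$ be a general linear
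section of codimension $k$. For $0\le k\le3$ we apply Section 2 to $(X_k,L)$,
with trivial $R_j$ and general linear forms $\lambda_j$. Thus $n=10-k$, and we
put $q=15-2k$. The constant of Proposition \ref{calabi} is
$$\kappa=k-8+\sum_j(1-1/m_j).$$

The next proof uses the fact that a small dual variety makes hyperplane
complements homotopically small; compare Biran and Jerby \cite{BJ}.

\begin{lem}\label{spinor}
For $k=1,2,3$ we have $M_0\cong S^6\times S^q$. For $k=0$ there is an integer
$a\ge1$ such that the single cover $M(a)$ is diffeomorphic to
$S^6\times S^{15}$. For $0\le k\le3$ every cover $M$ is simply connected and
has the homology of $S^6\times S^q$, and the maps between covers are
isomorphisms on $H_6$.
\end{lem}

\begin{proof}
The open page of a linear form $\lambda$ on $M_0$ is
$F_k=X_k\setminus\{\lambda=0\}$. Five general linear forms span a $\PP^4$ that
misses the dual variety. So for $k\le3$ a general pencil of hyperplane sections
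of $X_k$ has no singular member. Hence $F_k$ is a fibre bundle over $\C$ with
fibre $F_{k+1}$. Since $F_4$ is affine of dimension $6$, each $F_k$ has the
homotopy type of a $6$-complex.

By Bott periodicity, $\pi_i(X_0)=\Z,0,0,0,\Z$ for $i=2,\dots,6$. So for $k=0$
the manifold $M_0$ is $5$-connected with $\pi_6=\Z$. By Lemma \ref{lef}, the
same holds for $M_0$ and $F_k$ whenever $k\le3$. Thus $F_k\simeq S^6$.

The binding is simply connected and $\pi_5(SO)=0$. By the $h$-cobordism
theorem, the compact page is $S^6\times D^{14-2k}$. Its boundary is the circle
bundle over $X_{k+1}$, which proves the first assertion.

For $k=0$ the page is $F=S^6\times D^{14}$, and we claim that its mapping class
group relative to the boundary is finite. The pair $(F,\partial F)$ has cells
only in dimensions $14$ and $20$. As $\pi_{14}(S^6)$ and $\pi_{20}(S^6)$ are
finite, there are finitely many homotopy classes of self-maps fixing the
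boundary. The relative structure set of $F\times I$ is finite because
$\pi_{15}(G/O)$, $\pi_{21}(G/O)$ and $L_{22}(\Z)$ are. Cerf's pseudoisotopy
theorem gives the claim. If $a$ is the order of the monodromy, then $M(a)$ is
the trivial open book $\partial(F\times D^2)=S^6\times S^{15}$.

Every single cover has page $F_k\simeq S^6$. By Lemma \ref{lef} and duality it
has the homology of $S^6\times S^q$, and Lemma \ref{transfer} extends this to
all covers. Two covers that differ in only one order share a page, which gives
the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
The products in Lemma \ref{spinor} have $\kappa<0$, so they are positive
Sasakian. By the same lemma, any further cover maps to $S^6$ by an
$(n+1)$-connected spherical map. Applying \eqref{fill} to $S^6\times D^{q+1}$
gives it a filling with $\rho$ trivial. By Proposition \ref{recog} it is
$(S^6\times S^q)\#\Sigma$, which is homeomorphic to the product. It is
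diffeomorphic to the product in the following cases.
\begin{itemize}
\item $k=1$ or $3$, and $m_j\equiv1\pmod{8\beta\,m_1\cdots m_{j-1}}$ for all
$j\ge1$. This follows from Lemma \ref{sign}.
\item $k=2$ and $m_1=2$, or $k=0$ and $m_1=2a$. Apply Lemma \ref{arf} to the
function $z_1$ on the cover with $m_1$ halved. Its binding is a cover over
$X_{k+1}$. By Lemma \ref{spinor} it has the homology of $S^6\times S^{q-2}$,
which vanishes in degrees $n-1$ and $n$.
\end{itemize}
With $17$ branch divisors of orders at least $2$ we have $\kappa\ge\frac12$.
Proposition \ref{calabi} then gives negative $\eta$-Einstein structures of
unbounded volume on each product.

For the positive case we use the criterion of Demailly and Koll\'ar \cite{DK},
in the manner of \cite{BGK}. It says that a Fano orbifold of dimension $n$ is
K\"ahler-Einstein if there is $\delta>n/(n+1)$ such that $\delta D$ is klt in
every orbifold chart, for every effective $\Q$-divisor $D\equiv-K^{orb}$.

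On $X_k$ such a divisor has degree $12|\kappa|$, and this bounds its
multiplicities. In an orbifold chart its multiplicities are therefore at most
$12|\kappa|\max_jm_j$. A divisor with all multiplicities less than $1$ is klt.
So it suffices to have
\begin{equation}\label{KE}
0<-12\,\kappa\,\max_jm_j\le1 .
\end{equation}

Let $k\in\{1,2,3\}$ and take $9-k$ branch divisors. Let the first $8-k$ orders
be the initial terms of Sylvester's sequence $2,3,7,43,1807,\dots$. If $\Pi$ is
their product, their reciprocals sum to $1-1/\Pi$. Let the last order $\ell$ be
coprime to $\Pi$, with $\frac{11}{12}\Pi\le\ell<\Pi$. Then
$-\kappa=1/\ell-1/\Pi$ and \eqref{KE} holds, so $M$ is Sasakian-Einstein. Its
volume is proportional to $\ell\,(1/\ell-1/\Pi)^{n+1}$, which is strictly
decreasing in $\ell$.

For $k=2$ we have $m_1=2$, so $M$ is the standard $S^6\times S^{11}$. In this
case $\Pi$ has the prime factorization
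$2\cdot3\cdot7\cdot43\cdot13\cdot139\cdot3263443$. The number of admissible
$\ell$ is at least $\varphi(\Pi)/12-2^7>10^{11}$.
\end{proof}

Squashing these Sasakian-Einstein metrics as in \cite[Section 9]{BGM} gives
non-closed Einstein-Weyl structures on the same manifolds.

\end{document}
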